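\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\widehat{\mathbb H}}
\newcommand{\LL}{\mathbb L}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\Mt}{\widetilde M}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introlem}[introthm]{Lemma}

\begin{document}

\title{Compact quotients of symmetric spaces as fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reductive symmetric space $G/H$ retracts onto a compact orbit $F=K/(K\cap H)$. Tholozan conjectured that its compact quotients are $F$-bundles over closed aspherical manifolds, with translates of $F$ as fibers.

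In this article we study the topological form of this conjecture. Under mild conditions on $G/H$, we prove it when $\Gamma$ is the fundamental group of a closed nonpositively curved manifold, or is hyperbolic with boundary a sphere of dimension at least $5$. The quotient $\Gamma\backslash G/H$ is then homeomorphic to an explicit $F$-bundle with structure group $K$. The action need not be a deformation of a standard one.

In the second part we check the hypothesis on $\Gamma$ for two families. Every compact quotient of the pseudo-hyperbolic space of signature $(p,q)$, $p\geq 6$, is finitely covered by a manifold homeomorphic to a linear $\mathbb S^q$-bundle over a closed aspherical manifold. Every compact quotient of the group manifold $\SU(n,1)$, $n\ge2$, by a torsion-free group is homeomorphic to a bundle with fiber $\mathrm U(n)$ over a closed complex hyperbolic manifold.
\end{abstract}

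\maketitle
\tableofcontents

\section{Introduction}

A \emph{compact quotient} of a homogeneous space $X=G/H$ is a space $N=\Gamma\backslash X$, where $\Gamma$ is a discrete subgroup of $G$ acting properly discontinuously and cocompactly. When $H$ is not compact, such quotients are rare. Closed complete pseudo-Riemannian manifolds of constant nonzero curvature are the classical examples.

Assume that $G$ and $H$ are reductive. Let $K$ be a maximal compact subgroup of $G$ such that $K\cap H$ is maximal compact in $H$, and put $F=K/(K\cap H)\subset X$. A quotient is \emph{standard} if $\Gamma$ is a lattice in a reductive subgroup acting properly on $X$. A standard quotient by a torsion-free group is an $F$-bundle over a closed locally symmetric manifold. By Ehresmann's theorem, so are its deformations. There are, however, compact quotients that cannot be deformed to standard ones \cite{Sa,MST}.

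Tholozan's \emph{geometric fibration conjecture} (\cite[\S8]{Th}, see also \cite{KMT}) predicts that this picture is general. A torsion-free $\Gamma$ should be the fundamental group of a closed aspherical manifold $M$, and $X$ should fiber smoothly and equivariantly over $\Mt$ with $G$-translates of $F$ as fibers. In particular, $N$ should be homeomorphic to a specific $F$-bundle over $M$. We call this last assertion the \emph{topological form} of the conjecture. It is the subject of this paper.

\subsection*{Part 1: A fibration theorem}

Let $M$ be a closed aspherical manifold with fundamental group $\Gamma<G$. The flat $G$-bundle over $M$ reduces to a principal $K$-bundle, unique up to isomorphism. We denote by $N_0\to M$ the associated bundle with fiber $F$.

\begin{introthm}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $X=G/H$ be a connected reductive symmetric space of dimension at least $5$ with torsion-free fundamental group. Let $\Gamma<G$ be a torsion-free group acting properly discontinuously and cocompactly on $X$ and preserving an orientation. Assume that one of the following holds:
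\begin{enumerate}
\item[(a)] $\Gamma$ is the fundamental group of a closed nonpositively curved manifold;
\item[(b)] $\Gamma$ is hyperbolic and its boundary is a sphere of dimension at least $5$.
\end{enumerate}
Then $\Gamma$ is the fundamental group of a closed aspherical manifold $M$, and $\Gamma\backslash X$ is homeomorphic to the $F$-bundle $N_0$ over $M$.
\end{introthm}

Both hypotheses concern the abstract group $\Gamma$ and not its embedding in $G$. The theorem therefore compares actions that lie in different components of the deformation space.

\begin{introcor}
Two actions of a group $\Gamma$ on $X$ as in Theorem \ref{thm:intro} have homeomorphic quotients as soon as their flat $G$-bundles are isomorphic as topological bundles.
\end{introcor}

The geometric input is the following consequence of Mostow's decomposition. For $y=gK$ put $F_y=gF$. The space $X$ is a vector bundle over $F_y$, with projection $\pr_y$.

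\begin{introlem}[see Lemma \ref{lem:section}]
Every translate $F_{y'}$ is a section of every projection $\pr_y\colon X\to F_y$.
\end{introlem}

From this we obtain, for each point of $\Mt$, a homotopy equivalence $X\to F\times\Mt$ whose homotopies do not move the first coordinate and move the second by a bounded amount. We make these homotopies small by a radial contraction of $\Mt$, and the equivalences can then be approximated by homeomorphisms. No single one of these homeomorphisms is equivariant, but the family is. The classification of approximate fibrations shows that this is enough.

\subsection*{Part 2: Space forms and group manifolds}

In two families the hypothesis on $\Gamma$ is automatic. The first consists of the quadrics $\HH^{p,q}=\{z\in\R^{p,q+1}\mid\langle z,z\rangle=-1\}$, which are the double covers of the pseudo-hyperbolic spaces.

\begin{introthm}\label{thm:hpq}
Let $p\geq6$ and $q\geq1$, and let $\Gamma<\SO(p,q+1)$ be a torsion-free group acting properly discontinuously and cocompactly on $\HH^{p,q}$. Then $\Gamma$ is the fundamental group of a closed aspherical $p$-manifold $M$. The quotient $\Gamma\backslash\HH^{p,q}$ is homeomorphic to the sphere bundle of a maximal negative subbundle of the flat $\R^{p,q+1}$-bundle over $M$.
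\end{introthm}

The second family consists of the group manifolds $L=(L\times L)/\mathrm{Diag}(L)$ with $L$ of real rank one.

\begin{introthm}\label{thm:group}
Let $L$ be one of $\SU(n,1)$ with $n\geq2$, $\mathrm{Spin}(n,1)$ with $n\geq3$, $\mathrm{Sp}(n,1)$ or $\mathrm F_4^{-20}$, with maximal compact subgroup $K_L$. Every compact quotient of $L$ by a torsion-free subgroup of $L\times L$ is homeomorphic to a bundle over a closed manifold locally isometric to $L/K_L$, with fiber $K_L$ and structure group $K_L\times K_L$.
\end{introthm}

The case of interest is $\SU(n,1)$. The real hyperbolic case is due to Gu\'eritaud--Kassel \cite{GK}, and in the last two cases lattices are superrigid, apart from $\mathrm{Sp}(1,1)\simeq\mathrm{Spin}(4,1)$.

\subsection{Related works and perspectives}

Beyond standard quotients, the geometric fibration conjecture is known for the group manifolds $\SO(n,1)$ \cite{GK} and for $\SO(2n,2)/\mathrm U(n,1)$ \cite{MST,KT}; see the account in \cite{KMT}. These proofs construct the fibers from contracting maps and from spacelike hypersurfaces, respectively. Kassel--Morita--Tholozan \cite{KMT} proved a homotopy-theoretic consequence of the conjecture for all reductive homogeneous spaces: the normal sphere bundle of $F$ is fiber-homotopically trivial. This excludes compact quotients of $\HH^{p,q}$ in many signatures, and Li--Riestenberg \cite{LR} excluded the signature $(4,2)$.

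The topological tools that we use are not new. Radial contraction of the fibers of $\Mt\times_\Gamma\Mt$ comes from the work of Farrell--Hsiang \cite{FH} and Ferry--Weinberger \cite{FW} on the Novikov conjecture. Hughes--Taylor--Williams \cite{HTW2} applied it to approximate fibrations. Farrell--L\"uck--Steimle \cite{FLS} obtained approximate fibrations from the Farrell--Jones conjecture, and Proposition \ref{prop:maf} is a simple instance of this principle. In general an approximate fibration cannot be replaced by a bundle. Our contribution is to compute its classifying invariant for quotients of symmetric spaces.

We do not prove the full geometric conjecture. Our fibrations are topological, and we do not claim that they are smooth or that their fibers are translates of $F$. Theorem \ref{thm:hpq} also leaves aside the case $p=4$.

\subsection*{Outline of the paper}

Section \ref{sec:background} collects the geometric and topological background, and Section \ref{sec:topology} proves Theorem \ref{thm:intro}. Sections \ref{sec:hpq} and \ref{sec:group} form the second part and prove Theorems \ref{thm:hpq} and \ref{thm:group}.

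\part{A fibration theorem}

\section{Symmetric spaces and controlled topology}\label{sec:background}

Manifolds are topological and without boundary unless stated otherwise.

\subsection{Reductive symmetric spaces}

Let $G$ be a real linear reductive group and $H$ an open subgroup of the fixed group of an involution. Choose a Cartan involution commuting with it, and write $\mathfrak g=\h\oplus\q=\mathfrak k\oplus\p$. Let $z_0$ be the base point of $X=G/H$ and $F=Kz_0$. Let $Y=G/K$ be the Riemannian symmetric space, with base point $o$.

Both $\p\cap\h$ and its orthogonal complement $\p\cap\q$ are Lie triple systems. Mostow's theorem \cite{Mo} thus gives two decompositions,
\begin{equation}\label{eq:mostow}
G=K\exp(\p\cap\q)\exp(\p\cap\h)=K\exp(\p\cap\h)\exp(\p\cap\q),
\end{equation}
and in each of them the three factors of an element are unique. The first one shows that $[k,w]\mapsto k\exp(w)z_0$ is a diffeomorphism from $K\times_{K\cap H}(\p\cap\q)$ to $X$; see \cite[Lemma 2.7]{Ko}. Let $\pr_o\colon X\to F$ be the resulting $K$-equivariant projection. For $y=go$ put $F_y=gF$ and $\pr_y=g\circ\pr_o\circ g^{-1}$.

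\begin{Lemma}\label{lem:section}
For all $y,y'\in Y$ and $v\in F_y$, there is a unique point $\tau(y,y',v)\in F_{y'}$ whose image under $\pr_y$ is $v$. The map $\tau$ is continuous and $G$-equivariant.
\end{Lemma}

\begin{proof}
We may assume that $y=o$ and $v=z_0$. Write $y'=go$. The fiber of $\pr_o$ over $z_0$ consists of the points $\exp(w)z_0$ with $w\in\p\cap\q$. Such a point lies in $gF$ if and only if $g^{-1}\exp(w)\in KH=K\exp(\p\cap\h)$, that is,
\[g^{-1}\in K\exp(\p\cap\h)\exp(-w).\]
By the second decomposition in \eqref{eq:mostow}, exactly one $w$ has this property. Equivariance follows from uniqueness. The map $\tau$ has closed graph and locally takes values in a compact set, so it is continuous.
\end{proof}

We will also use the incidence space
\[I=\{(y,z)\in Y\times X\mid z\in F_y\}=G/(K\cap H).\]
It fibers over $Y$ with fiber $F$, and over $X$ with contractible fiber $H/(K\cap H)$.

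\subsection{The base manifold}\label{sub:base}

Let $\Gamma$ be a torsion-free group satisfying (a) or (b) in Theorem \ref{thm:intro}. We use only the following two properties.

\begin{enumerate}
\item[(D)] $\Gamma$ is the fundamental group of a closed manifold $M$ whose universal cover is the interior of a closed disc $D$. The action of $\Gamma$ extends to $D$. For every compact $C\subset\Mt$, the diameter of $\gamma C$ in $D$ tends to $0$ as $\gamma$ leaves finite sets.
\item[(FJ)] Every extension $\pi$ of $\Gamma$ with kernel $\Z^a$ satisfies the Farrell--Jones conjectures in $K$- and $L$-theory. As $\pi$ is torsion-free, its Whitehead group and lower reduced $K$-groups vanish, and the assembly map $H_*(B\pi;\LL)\to L_*(\Z\pi)$ is an isomorphism. Here $\LL$ is the periodic surgery spectrum.
\end{enumerate}

In case (a), property (D) is given by the visual compactification. In case (b) it is the theorem of Bartels--L\"uck--Weinberger \cite[Theorem A]{BLW}, with $D=\Mt\cup\partial\Gamma$. Property (FJ) holds for $\Gamma$ itself by \cite{BLR,BL,We}. It passes to $\pi$ because the preimage of a virtually cyclic subgroup of $\Gamma$ is virtually poly-$\Z$; see \cite{BFL}.

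We fix a proper $\Gamma$-invariant metric on $\Mt$ and put $d=\dim M$. The first projection makes
\[T=\Gamma\backslash(\Mt\times\Mt)\longrightarrow M\]
an $\R^d$-bundle. With the diagonal as zero section and the second projection as exponential map, it is the topological tangent bundle of $M$.

\subsection{Approximate fibrations}

Let $\mathcal U$ be an open cover of a space $P$. A subset is \emph{$\mathcal U$-small} if it lies in a member of $\mathcal U$. Two maps to $P$ are \emph{$\mathcal U$-close} if their values at each point form a $\mathcal U$-small set. A proper map to $P$ is a \emph{$\mathcal U$-fibration} if every homotopy lifting problem has a solution with the given initial value whose projection is $\mathcal U$-close to the given homotopy. It is an \emph{approximate fibration} if it is a $\mathcal U$-fibration for every $\mathcal U$.

A proper map $\psi\colon E\to P$ is a \emph{$\mathcal U$-equivalence} if there are a proper map $\varphi\colon P\to E$, a homotopy $\psi\varphi\simeq\mathrm{id}$ with $\mathcal U$-small tracks, and a homotopy $\varphi\psi\simeq\mathrm{id}$ whose tracks have $\mathcal U$-small images under $\psi$. Given a map from $P$ to a compact metric space $B$, we define an \emph{$\varepsilon$-equivalence over $B$} in the same way, measuring the tracks in $B$.

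We need five known results. The first two produce approximate fibrations.

\begin{Theorem}[Controlled surgery \cite{BFMW,PQR}]\label{thm:surgery}
Let $P\to B$ be a bundle of closed manifolds with connected, simply connected fiber, where $P$ is oriented of dimension $m\geq5$. For all small $\varepsilon$ there is an exact sequence
\[H_{m+1}(B;\LL)\to\mathcal S_\varepsilon(P\to B)\to[P,\mathrm{G/Top}]\to H_m(B;\LL),\]
in which the elements of $\mathcal S_\varepsilon(P\to B)$ are represented by $\varepsilon$-equivalences $P'\to P$ over $B$ from closed manifolds. Forgetting control maps it to the surgery sequence of $P$, by the assembly maps on the outer terms.
\end{Theorem}

\begin{Theorem}[Chapman \cite{Ch}]\label{thm:chapman}
Let $B$ be a closed manifold, $m\geq5$ and $\varepsilon>0$. There is $\delta>0$ such that every $\delta$-fibration from a closed $m$-manifold to $B$ is $\varepsilon$-close to an approximate fibration.
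\end{Theorem}

The other three concern families parametrized by $M$.

\begin{Definition}
A \emph{fiberwise approximate fibration} is a proper map $E\to T$ over $M$ which is an approximate fibration on each fiber, where $E\to M$ is a bundle with $m$-manifold fibers. Two of them are \emph{concordant} if they are isomorphic to the two ends of a fiberwise approximate fibration with target $T\times[0,1]\to M\times[0,1]$.

Let $f\colon N\to M$ be an approximate fibration from a closed $m$-manifold, and let $\tilde f\colon\widetilde N\to\Mt$ be its pullback to $\Mt$. The \emph{differential} of $f$ is the fiberwise approximate fibration
\[df\colon\Gamma\backslash(\Mt\times\widetilde N)\to T,\qquad[x,z]\mapsto[x,\tilde f(z)].\]
\end{Definition}

\begin{Theorem}[Hughes--Taylor--Williams \cite{HTW1}]\label{thm:htw}
Let $f\colon N\to M$ and $f_0\colon N_0\to M$ be approximate fibrations from closed manifolds of dimension $m\geq5$. If $df$ and $df_0$ are concordant, then there are homeomorphisms $h\colon N\to N_0$ with $f_0h$ arbitrarily close to $f$.
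\end{Theorem}

This is the injectivity on components in the classification theorem of \cite{HTW1}, combined with the straightening principle proved there. By Kister's theorem \cite{Ki}, the choice of a model for the tangent bundle is immaterial. The model $T$ is the one used in \cite{HTW2}.

\begin{Theorem}[Hughes \cite{Hu}]\label{thm:hughes}
For each $m\geq5$ there is an open cover $\mathcal U$ of $T$ such that any two $\mathcal U$-close fiberwise approximate fibrations $E\to T$, with $m$-dimensional fibers, are concordant.
\end{Theorem}

\begin{Theorem}[Chapman--Ferry \cite{CF}, with parameters]\label{thm:cf}
Let $E_0\to M$ be a bundle whose fiber is a smoothable manifold of dimension $m\geq5$, and let $\mathcal V$ be an open cover of $E_0$. There is an open cover $\mathcal W$ of $E_0$ with the following property. If $E\to M$ is a bundle with $m$-manifold fibers, then every proper map $E\to E_0$ over $M$ which is a $\mathcal W$-equivalence on each fiber is $\mathcal V$-close to a homeomorphism over $M$.
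\end{Theorem}

For the version of \cite{CF} with parameters, see \cite{Hu,HTW1,FW}. The last two results are usually stated over a simplex, relative to its boundary. The forms above follow by writing $M$ as a retract of a finite complex and arguing by induction over its skeleta.

\section{Topology of the quotient}\label{sec:topology}

\subsection{General statement}

Let $X$ and $\Gamma$ be as in Theorem \ref{thm:intro}, and let $M$ be as in Section \ref{sub:base}. Put $N=\Gamma\backslash X$ and $m=\dim X$. Since $Y$ is contractible, there is a continuous equivariant map $s\colon\Mt\to Y$. The model bundle is $f_0\colon N_0=\Gamma\backslash\widetilde N_0\to M$, where
\[\widetilde N_0=\{(x,z)\in\Mt\times X\mid z\in F_{s(x)}\}.\]
It is the pullback of $\Gamma\backslash I\to\Gamma\backslash Y$, so it has fiber $F$ and structure group $K$.

\begin{Theorem}\label{thm:main}
There is a $\Gamma$-equivariant homeomorphism $X\to\widetilde N_0$. In particular, $X$ is an equivariant $F$-bundle over $\Mt$, and $N$ is homeomorphic to $N_0$.
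\end{Theorem}

We first construct an approximate fibration $N\to M$ and then compute its differential.

\subsection{An approximate fibration}

The maps $\widetilde N_0\to I\to X$ are equivariant homotopy equivalences, and $\Gamma$ acts freely and properly on all three spaces. They induce a homotopy equivalence $N_0\to N$. In particular $\dim N_0=m$.

\begin{Proposition}\label{prop:maf}
There is an approximate fibration $f\colon N\to M$ which lifts to a $\Gamma$-equivariant map $\tilde f\colon X\to\Mt$.
\end{Proposition}

\begin{proof}
Let $K'$ be the derived group of the identity component of $K$. The map $F\to K'\backslash F$ is a $K$-equivariant bundle over a torus, possibly a point. Its fiber is a homogeneous space of the compact connected semisimple group $K'$, so it has finite fundamental group. This group injects into $\pi_1(F)=\pi_1(X)$, which is torsion-free. The fiber is therefore simply connected.

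It follows that $f_0$ factors as $N_0\to B\to M$, where $B$ is a torus bundle over $M$ and $N_0\to B$ is a bundle with simply connected fiber. The manifold $B$ is aspherical, and (FJ) applies to $\pi=\pi_1(B)=\pi_1(N_0)$.

Let $e\colon N\to N_0$ be a homotopy inverse of the equivalence above, and let $\varepsilon>0$ be small. The normal invariant of $e$ has zero obstruction in $L_m(\Z\pi)$. Since assembly is injective, its obstruction in $H_m(B;\LL)$ vanishes too. By Theorem \ref{thm:surgery}, it is the normal invariant of an element of $\mathcal S_\varepsilon(N_0\to B)$. In the ordinary structure set, this element differs from $e$ by the action of $L_{m+1}(\Z\pi)$. Since assembly is surjective, the class of $e$ itself comes from $\mathcal S_\varepsilon(N_0\to B)$. As the Whitehead group vanishes, the $s$-cobordism theorem shows that $e$ is homotopic to an $\varepsilon$-equivalence over $B$.

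The composition of such an equivalence with the bundle projection $N_0\to B$ is a $\delta$-fibration, where $\delta$ tends to $0$ with $\varepsilon$. By Theorem \ref{thm:chapman} it is close, hence homotopic, to an approximate fibration $N\to B$. Composing with $B\to M$ gives an approximate fibration $f$ homotopic to $f_0e$. The map $f_0e$ has an equivariant lift, and hence so does $f$.
\end{proof}

\subsection{A family of bounded equivalences}

Consider the two bundles over $M$
\[E=\Gamma\backslash(\Mt\times X),\qquad E_0=N_0\times_MT.\]
Over the image of $x\in\Mt$, their fibers are $X$ and $F_{s(x)}\times\Mt$. The differential $df$ is defined on $E$. By Lemma \ref{lem:section}, the maps
\[\widetilde N_0\to F_{s(x)}\times\Mt,\qquad(x',z)\mapsto(\pr_{s(x)}z,\,x'),\]
form a continuous equivariant family of homeomorphisms. They identify $df_0$ with the projection $\varpi\colon E_0\to T$.

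For $x\in\Mt$, define
\[\psi_x\colon X\to F_{s(x)}\times\Mt,\qquad\psi_x(z)=(\pr_{s(x)}z,\,\tilde f(z)).\]
These maps are proper because $\tilde f$ is. Together they give a proper map $\Psi\colon E\to E_0$ over $M$ with $\varpi\Psi=df$.

\begin{Lemma}\label{lem:bounded}
There is $R>0$ with the following property. Each $\psi_x$ has a proper homotopy inverse $\varphi_x$ such that every track of $\psi_x\varphi_x\simeq\mathrm{id}$, and the image under $\psi_x$ of every track of $\varphi_x\psi_x\simeq\mathrm{id}$, has the form $\{v\}\times A$ with $\operatorname{diam}A\leq R$.
\end{Lemma}

\begin{proof}
We begin with three remarks.

First, the bundle $\Gamma\backslash I\to N$ has contractible fibers, so it has a section. This gives a continuous equivariant map $c\colon X\to Y$ with $z\in F_{c(z)}$ for all $z$. By cocompactness, there is $C$ such that $d_Y(c(z),s\tilde f(z))\leq C$ for all $z$.

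Second, the triples $(x',y,z)\in\Mt\times Y\times X$ with $d_Y(y,s(x'))\leq C$ and $z\in F_y$ form a set that is compact modulo $\Gamma$. Hence there is $C'$ such that
\begin{equation}\label{eq:control}
d_Y(y,s(x'))\leq C\ \text{ and }\ z\in F_y\quad\Longrightarrow\quad d(\tilde f(z),x')\leq C'.
\end{equation}

Third, the two projections $\Mt\times\Mt\to\Mt$ are equivariantly homotopic, since $\Mt$ is contractible and the action is free and proper. Any two points of $\Mt$ are thus joined by a path that depends continuously and equivariantly on them. For points at distance at most $C'$, these paths have uniformly bounded diameter.

Now put
\[\varphi_x(v,x')=\tau(s(x),s(x'),v).\]
Then $\psi_x\varphi_x(v,x')=(v,x'')$, where $d(x'',x')\leq C'$ by \eqref{eq:control}. In particular $\varphi_x$ is proper. Moving $x''$ to $x'$ along the chosen path gives the first homotopy.

For the second, let $y_t(z)$, $0\leq t\leq1$, be the geodesic in $Y$ from $s\tilde f(z)$ to $c(z)$, and put
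\[z_t=\tau(s(x),\,y_t(z),\,\pr_{s(x)}z).\]
At $t=0$ this is $\varphi_x\psi_x(z)$. At $t=1$ it is $z$, by the uniqueness in Lemma \ref{lem:section}, because $z\in F_{c(z)}$. The first coordinate of $\psi_x(z_t)$ is constant. By \eqref{eq:control}, the second stays within $C'$ of $\tilde f(z)$. None of the bounds depends on $x$.
\end{proof}

\subsection{Proof of the theorem}

Call a subset of $T$ \emph{$R$-bounded} if it is the image of a set $\{x\}\times A\subset\Mt\times\Mt$ with $\operatorname{diam}A\leq R$. The next lemma makes all such sets small at once.

\begin{Lemma}\label{lem:squeeze}
For every $R>0$ and every open cover $\mathcal U'$ of $T$, there is a homeomorphism $\theta$ of $T$ over $M$, isotopic to the identity over $M$, which maps every $R$-bounded set to a $\mathcal U'$-small set.
\end{Lemma}

\begin{proof}
By (D), the bundle $T$ is the interior of the disc bundle $\overline T=\Gamma\backslash(\Mt\times D)$. Let $S\to M$ be its boundary sphere bundle, and fix a metric on the compact space $S$. By the Alexander trick, the structure group of $\overline T$ reduces to the group of cones on homeomorphisms of the sphere. So $T$ is obtained from $S\times[0,\infty)$ by collapsing each fiber of $S\times\{0\}$. Write $r$ for the radial coordinate. The \emph{angular diameter} of a subset of $\{r>0\}$ is the diameter of its projection to $S$.

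Since $M$ is compact, $R$-bounded sets have the following two properties.
\begin{enumerate}
\item[(i)] Those that meet a given compact subset of $T$ lie in a common compact subset.
\item[(ii)] Their angular diameter tends to $0$ as they leave compact sets.
\end{enumerate}
Property (i) holds because the metric on $\Mt$ is proper, and (ii) follows from the last condition in (D).

Apply the Lebesgue number lemma on the compact sets $\{r\leq t\}$. We obtain a sequence $0=t_0<t_1<\cdots$ tending to infinity and numbers $\delta_i>0$ such that:
\begin{itemize}
\item the intersection of $\{r\leq t_2\}$ with any fiber is $\mathcal U'$-small;
\item for $i\geq1$, every subset of $\{t_i\leq r\leq t_{i+2}\}$ of angular diameter at most $\delta_i$ is $\mathcal U'$-small.
\end{itemize}
Put $r_0=0$, and use (i) and (ii) to choose inductively $r_{i+1}>r_i+1$ such that:
\begin{itemize}
\item every $R$-bounded set meeting $\{r\leq r_i\}$ lies in $\{r\leq r_{i+1}\}$;
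\item every $R$-bounded subset of $\{r\geq r_{i+1}\}$ has angular diameter at most $\delta_{i+1}$.
\end{itemize}
Let $\lambda$ be the piecewise affine homeomorphism of $[0,\infty)$ with $\lambda(r_i)=t_i$, and put $\theta(u,r)=(u,\lambda(r))$. Linear interpolation between $\lambda$ and the identity gives the isotopy.

Let $A$ be $R$-bounded and choose $i$ with $r_i\leq\inf_Ar<r_{i+1}$. Then $A$ lies in $\{r_i\leq r\leq r_{i+2}\}$, and its angular diameter is at most $\delta_i$ if $i\geq1$. Hence $\theta(A)$ is $\mathcal U'$-small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal U$ be the cover of $T$ given by Theorem \ref{thm:hughes}. Let $\mathcal W$ be the cover of $E_0$ given by Theorem \ref{thm:cf} for $\mathcal V=\varpi^{-1}\mathcal U$. Since $F$ is compact, there is an open cover $\mathcal U'$ of $T$ with the following property: if $v\in N_0$ and $A$ is a $\mathcal U'$-small subset of the fiber of $T$ over $f_0(v)$, then $\{v\}\times A$ is $\mathcal W$-small.

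Take $R$ from Lemma \ref{lem:bounded} and then $\theta$ from Lemma \ref{lem:squeeze}. The map
\[\Psi'=(\mathrm{id}\times\theta)\circ\Psi\colon E\to E_0\]
is a $\mathcal W$-equivalence on each fiber. By Theorem \ref{thm:cf}, it is $\mathcal V$-close to a homeomorphism $\Phi\colon E\to E_0$ over $M$. Consider the four fiberwise approximate fibrations
\[df,\qquad\theta\circ df=\varpi\Psi',\qquad\varpi\Phi,\qquad\varpi=df_0.\]
The first two are concordant through the isotopy from the identity to $\theta$. The second and third are $\mathcal U$-close, hence concordant. The last two are isomorphic through $\Phi$. So $df$ and $df_0$ are concordant.

By Theorem \ref{thm:htw}, there is a homeomorphism $h\colon N\to N_0$ with $f_0h$ close, hence homotopic, to $f$. The $\Gamma$-coverings $X\to N$ and $\widetilde N_0\to N_0$ are the pullbacks of $\Mt\to M$ by $f$ and $f_0$. Therefore $h$ lifts to an equivariant homeomorphism $X\to\widetilde N_0$.
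\end{proof}

\part{Space forms and group manifolds}

\section{Pseudo-hyperbolic spaces}\label{sec:hpq}

Let $G=\SO(p,q+1)$ and $X=\HH^{p,q}$, with $p,q\geq1$. A point of $Y$ is an orthogonal splitting $\R^{p,q+1}=V^+\oplus V^-$ into a positive and a negative subspace. The corresponding translate of $F$ is the unit sphere of $V^-$. Thus $\pi_1(X)$ is trivial or infinite cyclic, and $N_0$ is the sphere bundle described in Theorem \ref{thm:hpq}.

Let $\Gamma<G$ act properly discontinuously and cocompactly on $X$. Then $p>q$ and $p$ is even; see \cite{KMT} and the references given there. By Kassel--Tholozan \cite{KT}, the group $\Gamma$ is hyperbolic, and a finite index subgroup is Anosov with respect to the stabilizer of an isotropic $(q+1)$-plane. For the next lemma we may replace $\Gamma$ by this subgroup.

We then have a continuous equivariant map $\xi$ from $\partial\Gamma$ to the space of isotropic $(q+1)$-planes, with $\xi(a)\cap\xi(b)=0$ for $a\neq b$. To describe its dynamics, write $\R^{p,q+1}=W\oplus W_0\oplus W'$, where $W$ and $W'$ are isotropic of dimension $q+1$ and $W_0=(W\oplus W')^\perp$ is positive. If $\gamma_n\to b\in\partial\Gamma$, there are Cartan decompositions $\gamma_n=k_na_nl_n$ such that:
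\begin{itemize}
\item $a_n$ is the identity on $W_0$, contracts $W'$, and has least expansion on $W$ tending to infinity;
\item $k_nW$ converges to $\xi(b)$.
\end{itemize}

\begin{Lemma}\label{lem:sphere}
The boundary $\partial\Gamma$ is homeomorphic to $\mathbb S^{p-1}$.
\end{Lemma}

\begin{proof}
We first show that every isotropic line $\ell$ lies in some $\xi(b)$. In projective space, $\ell$ is a limit of points $\gamma_nz_n$ with the $z_n$ in a compact subset of $X$. We may assume that $\gamma_n\to b\in\partial\Gamma$. The form is nonnegative on $W_0\oplus W'$, so the $W$-component of $l_nz_n$ stays away from zero. It follows that the lines spanned by $a_nl_nz_n$ accumulate only in $W$. Hence $\ell\subset\xi(b)$.

Now fix a splitting $V^+\oplus V^-$ and a unit vector $v\in V^-$. Each $\xi(b)$ projects isomorphically onto $V^-$, so it contains a unique vector $w(b)+v$ with $w(b)\in V^+$, and $w(b)$ has length one. The map $w\colon\partial\Gamma\to\mathbb S^{p-1}$ is continuous. It is injective because distinct planes $\xi(b)$ meet only in $0$, and surjective by the first paragraph. Since $\partial\Gamma$ is compact, it is a homeomorphism.
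\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hpq}]
By Lemma \ref{lem:sphere}, the group $\Gamma$ satisfies (b). The group $G$ preserves the orientation of $X$, and $\dim X\geq7$. So Theorem \ref{thm:main} applies.
\end{proof}

\section{Group manifolds of rank one}\label{sec:group}

Let $L$ be as in Theorem \ref{thm:group}, and let $G=L\times L$ act on $X=L$ by $(a,b)\cdot z=azb^{-1}$. Write $Y_L=L/K_L$. Then $Y=Y_L\times Y_L$, and
\[F_{(y,y')}=\{z\in L\mid zy'=y\}.\]
The group $\pi_1(L)$ is infinite cyclic for $\SU(n,1)$ and trivial in the other cases, and $\dim L\geq6$.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $\Gamma<L\times L$ be torsion-free and act properly discontinuously and cocompactly on $L$. By a theorem of Kassel \cite{Ka}, after possibly exchanging the factors,
\[\Gamma=\{(\gamma,\rho(\gamma))\mid\gamma\in\Gamma_0\}\]
for a discrete subgroup $\Gamma_0<L$ and a homomorphism $\rho\colon\Gamma_0\to L$. Cocompactness implies that $\Gamma$ has cohomological dimension $\dim Y_L$ \cite{Ko}. So $M=\Gamma_0\backslash Y_L$ is closed, and $\Gamma$ satisfies (a). As $G$ is connected, it preserves the orientation of $L$.

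Choose a continuous $\rho$-equivariant map $u\colon Y_L\to Y_L$, and take $s(y)=(y,u(y))$. By Theorem \ref{thm:main}, the quotient $\Gamma\backslash L$ is homeomorphic to
\[\Gamma\backslash\{(y,z)\in Y_L\times L\mid z\,u(y)=y\}.\]
This is a bundle over $M$ with fiber $K_L$ and structure group $K_L\times K_L$.
\end{proof}

When $u$ is a contraction, the projection $(y,z)\mapsto z$ is already a homeomorphism, by the Banach fixed point theorem. This is the argument of \cite{GK}. Theorem \ref{thm:group} shows that the same bundle describes the quotient whether or not a contracting map exists. For example, if the flat $L$-bundle defined by $\rho$ is topologically trivial, then $\Gamma\backslash L$ is homeomorphic to $\Gamma_0\backslash L$.

\end{document}
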